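\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\hol}[1]{#1\textnormal{-H\"ol}}
\newcommand{\pvar}{p\textnormal{-var}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Karhunen--Lo\`eve Convergence and Support of Gaussian Rough Paths: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian process with independent components has a natural rough path lift when its covariance has finite $\rho$-variation, $\rho<2$. Friz and Victoir proved that Karhunen--Lo\`eve approximations converge to this lift, and that its support is the closure of the lifted Cameron--Martin space.

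We give a short proof of both results for all $\rho\in[1,2)$, in variation and H\"older metrics. It rests on one inequality for finite sums of triple products of Gaussian variables. This inequality constructs the lift and yields a dominated convergence theorem, from which both results follow directly. The proof needs no martingales, two-dimensional Young integrals, Malliavin calculus or translations of rough paths.
\end{abstract}

\section{Introduction}

Consider a continuous centered Gaussian process $X=(X^1,\dots,X^d)$ on $[0,1]$ whose components are independent, and write $X_J=X_{u,v}=X_v-X_u$ for $J=[u,v]$. Its covariance has finite $\rho$-variation, controlled by $\omega$, if
\begin{equation}\label{rho}
\sum_{J,J'\in D}\bigl|\E(X^i_JX^i_{J'})\bigr|^\rho\le\omega(s,t)
\end{equation}
for every $i$, all $s<t$ and every dissection $D$ of $[s,t]$. Here $\omega$ is continuous, superadditive and zero on the diagonal; in \cite{FV2} it is the value of a 2D control on the square $[s,t]^2$. One calls $\omega$ \emph{H\"older dominated} if $\omega(s,t)\le K(t-s)$ for some $K$.\footnote{This is the definition in \cite{FV1} and in \cite[Theorems 8 and 10]{FV2}. The exponent $1/p$ on $t-s$ in \cite[Theorem 9]{FV2} is a misprint: it would admit Brownian motion evaluated at $t^{1/p}$, which is not $1/p$-H\"older.} This holds for Brownian motion with $\rho=1$, and for fractional Brownian motion of index $H\le1/2$ with $\rho=1/(2H)$.

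We assume (\ref{rho}) throughout, with $\rho\in[1,2)$. Let $S_3(x)$ denote the iterated integrals of a path $x$ up to order three, and $x^D$ its piecewise linear interpolation along $D$. The objects we study are defined by the following result.

\begin{theorem}[{\cite[Proposition 16, Theorem 35]{FV1}}]\label{cited}
Let $Y$ be a continuous centered Gaussian process with independent components and covariance of finite $\rho$-variation, $\rho\in[1,2)$, and let $p>2\rho$. The Cameron--Martin paths of $Y$ have finite $\rho$-variation. As the mesh of $D$ tends to zero, $S_3(Y^D)$ converges in probability in $C_0^{0,\pvar}$ to a process $\bY$, the natural lift of $Y$. In the H\"older dominated case $\bY\in C_0^{0,\hol{1/p}}$ a.s.
\end{theorem}

We take no estimate from this theorem. It serves to give the statements below their meaning, and to recognize the lift constructed here as the natural one.

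Let $\cH=\bigoplus_i\cH_i$ be the Cameron--Martin space of $X$. Orthonormal bases $(h^{i,k})_k$ of the spaces $\cH_i$ give the Karhunen--Lo\`eve expansion
\[
X^i=\sum_kZ^i_k\,h^{i,k},
\]
with independent standard normal $Z^i_k$. The main result of Friz and Victoir \cite[Theorems 9 and 10]{FV2} says that the lifted partial sums converge to $\bX$, that the lifted tails converge to the constant path, and that the law of $\bX$ has support $\overline{S_3(\cH)}$. We prove these statements in full as Theorems \ref{KL} and \ref{support}.

The difficulty is that truncating the expansion can destroy the bound (\ref{rho}). In \cite{FV2} the truncations are therefore compared with conditional expectations of $\ln\bX$, which is itself estimated by two-dimensional Young integration. At the third level the comparison leaves a correction term, and this is controlled as a Young--Wiener integral.

Our proof keeps just one consequence of (\ref{rho}): the Hilbert--Schmidt norm of the covariance matrix of the dyadic increments of generation $n$ decays geometrically in $n$. Truncation preserves this property. By an elementary inequality (Lemma \ref{products}), the property is also enough to make the lifts of dyadic polygons converge at a geometric rate. Their convergence is then uniform over all truncations, and it only remains to exchange two limits.

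The same argument applies to any Gaussian process with independent components whose second moments are dominated by those of $X$, centered or not. For the support theorem we approximate $h\in\cH$ by such processes, chosen to have laws equivalent to that of $X$. This replaces the abstract support criterion of \cite{FV2}.

Estimating the difference between successive dyadic polygons is the method of Coutin and Qian \cite{CQ}, who assume pointwise decay of correlations. That conditioning decreases the Hilbert--Schmidt norm of a covariance matrix is observed in \cite[Lemma 3]{FV2}; there it is used to bound the $2$-variation, which discards the decay in $n$. See \cite[Chapter 15]{book} for a textbook account of the Friz--Victoir theory. The closest later work is that of Gassiat and Klose \cite{GK}, who also obtain Karhunen--Lo\`eve convergence from a hypothesis inherited by truncations. Their short proof uses the Poincar\'e inequality and Young translation. It needs complementary Young regularity, which (\ref{rho}) guarantees only for $\rho<3/2$. Bellingeri, Gassiat and Nouaille \cite{BGN} obtain full support by a controllability argument when the Cameron--Martin space is dense. Two further devices below are borrowed: the binary splitting of intervals is that of the Rademacher--Menshov inequality, and the use of absolutely continuous perturbations converging to $h$ follows Millet and Sanz-Sol\'e \cite{MS}; see also \cite{AKS}.

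\subsection{Notations}

The deterministic facts recalled here can be found in \cite[Chapters 5--9]{book}. Let $G=G^3(\R^d)$ be the free step-$3$ nilpotent group. It is a closed subset of the truncated tensor algebra $\bigoplus_{r=0}^3(\R^d)^{\otimes r}$, whose projections are denoted by $\pi_r$. The Carnot--Carath\'eodory norm $\|g\|$ is continuous, symmetric, subadditive and comparable to $\max_{r=1,2,3}|\pi_rg|^{1/r}$. For $G$-valued paths and $J=[s,t]$ put $\mathbf x_J=\mathbf x_{s,t}=\mathbf x_s^{-1}\otimes\mathbf x_t$ and
\[
d_{\hol\gamma}(\mathbf x,\mathbf y)=\sup_J\frac{\|\mathbf x_J^{-1}\otimes\mathbf y_J\|}{|J|^\gamma},\qquad
d_{\pvar}(\mathbf x,\mathbf y)^p=\sup_D\sum_{J\in D}\|\mathbf x_J^{-1}\otimes\mathbf y_J\|^p .
\]
Thus $d_{\pvar}\le d_{\hol{1/p}}$. The distances to a constant path are written $\|\mathbf x\|_{\hol\gamma}$ and $\|\mathbf x\|_{\pvar}$. The Polish spaces $C_0^{0,\pvar}$ and $C_0^{0,\hol{1/p}}$ are the closures of $\{S_3(x):x\text{ smooth}\}$ in the respective metrics.

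If $x$ is continuous and of finite $\rho$-variation, $S_3(x)$ is defined by Young integration and is the pointwise limit of $S_3(x^D)$ as the mesh tends to zero.

Let $D_n(I)$ be the dissection of an interval $I$ into $2^n$ equal parts. The members of the dissections $D_n=D_n([0,1])$ are the \emph{dyadic intervals}. By Chen's identity, the iterated integrals over $I$ of the interpolation of $x$ along $D_n(I)$ are given by the ordered product
\[
S^n_I(x)=\bigotimes_{J\in D_n(I)}\exp(x_J).
\]

We use hypercontractivity in the following form \cite[Theorem 5.10]{Janson}: a polynomial $F$ of degree at most $r$ in jointly Gaussian variables satisfies $|F|_{L^q}\le(q-1)^{r/2}|F|_{L^2}$ for $q\ge2$. Constants $C$ depend only on $d$, $\rho$ and any subscript shown.

\section{Karhunen--Lo\`eve Approximations}

For a finite or cofinite set $A\subset\mathbb N$, define the continuous process $X^A$ by
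\[
X^{A,i}=\sum_{k\in A}Z^i_k\,h^{i,k},
\]
where indices $k>\dim\cH_i$ are always omitted. The covariance of $X^{A,i}$ differs from $0$, or from that of $X^i$, by finitely many terms $h^{i,k}\otimes h^{i,k}$. So it has finite $\rho$-variation, and the natural lift $\bX^A$ is defined.

\emph{It is enough to treat the H\"older dominated case.} Indeed, put $K=1+\omega(0,1)$ and $\tau(t)=(t+\omega(0,t))/K$. Then $\tau$ is an increasing homeomorphism of $[0,1]$ and $\omega(s,t)\le K(\tau(t)-\tau(s))$, so $X\circ\tau^{-1}$ has a H\"older dominated control. This time change preserves $p$-variation distances, and it carries over the Cameron--Martin space and the expansion. It also commutes with lifts, because the iterated integrals of a polygon between two vertices do not depend on its parametrization. In all proofs we therefore assume $\omega(s,t)\le K(t-s)$, and we set
\[
\alpha=\frac1{2\rho},\qquad\varepsilon=\alpha-\frac14>0 .
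\]

For $c>0$, let $\cG_c$ be the class of continuous $\R^d$-valued Gaussian processes $U$ with independent components, \emph{not necessarily centered}, such that
\begin{equation}\label{dom}
\E\bigl(\ell(U^i)^2\bigr)\le c^2\,\E\bigl(\ell(X^i)^2\bigr)=c^2\sum_k\ell(h^{i,k})^2
\end{equation}
for every $i$ and every finite linear combination $\ell$ of point evaluations. Clearly $X^A\in\cG_1$.

\subsection{Finite Dimensional Estimates}

For a finite family $\xi=(\xi_a)$ of real random variables in $L^2$, put
\[
\nn\xi=\Bigl(\sum_{a,b}\bigl(\E\,\xi_a\xi_b\bigr)^2\Bigr)^{1/4}.
\]
Thus $\nn\xi^2$ is the Hilbert--Schmidt norm of the matrix of second moments. Passing to a subfamily does not increase it.

\begin{lemma}\label{decay}
For $U\in\cG_c$, every component $i$, every interval $I$ and every $n\ge0$,
\[
\nn{(U^i_J)_{J\in D_n(I)}}\le c\,(K|I|)^\alpha\,2^{-n\varepsilon}.
\]
\end{lemma}

\begin{proof}
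Let $\Gamma$ and $\Gamma'$ be the second moment matrices of $(X^i_J)$ and $(U^i_J)$, $J\in D_n(I)$. By (\ref{dom}), $0\le\Gamma'\le c^2\Gamma$. A product of two positive semidefinite matrices has nonnegative trace, so
\[
\tr(\Gamma'\Gamma')\le c^2\tr(\Gamma'\Gamma)\le c^4\tr(\Gamma^2).
\]
By (\ref{rho}) for trivial dissections and Cauchy--Schwarz, each entry of $\Gamma$ has modulus at most $(K|I|2^{-n})^{1/\rho}$. Applying (\ref{rho}) to $D_n(I)$ now gives
\[
\tr(\Gamma^2)\le(K|I|2^{-n})^{(2-\rho)/\rho}\,K|I|=(K|I|)^{4\alpha}\,2^{-4n\varepsilon}.\qedhere
\]
\end{proof}

This is the only estimate in which (\ref{rho}) is used. The next lemma handles the second and third iterated integrals.

\begin{lemma}\label{products}
Let $\xi=(\xi_a)$, $\eta=(\eta_k)$ and $\zeta=(\zeta_k)$ be finite families in $L^2$, the last two with the same index set.
\begin{itemize}
\item[(i)] If $\zeta$ is independent of $\eta$, then $\bigl|\sum_k\eta_k\zeta_k\bigr|_{L^2}\le\nn\eta\,\nn\zeta$.
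\item[(ii)] If $(\xi,\eta)$ is jointly Gaussian and independent of $\zeta$, then for any map $k\mapsto a(k)$,
\[
\Bigl|\sum_k\xi_{a(k)}\eta_k\zeta_k\Bigr|_{L^2}\le\sqrt5\,\nn\xi\,\nn\eta\,\nn\zeta .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The square of the left side is $\sum_{k,l}\E(\eta_k\eta_l)\E(\zeta_k\zeta_l)$. Apply Cauchy--Schwarz.

(ii) The family $(\xi_{a(k)}\eta_k)_k$ is a subfamily of $(\xi_a\eta_k)_{a,k}$. By (i), it suffices to prove
\begin{equation}\label{tensor}
\nn{(\xi_a\eta_k)_{a,k}}^2\le5\,\nn\xi^2\nn\eta^2 .
\end{equation}
The norm of $\sum_a\xi_a\otimes\xi_a$ in the Hilbert space $L^2\otimes L^2$ is $\nn\xi^2$. Hence
\begin{equation}\label{cross}
\sum_{a,k}(\E\,\xi_a\eta_k)^2=\Bigl\langle\sum_a\xi_a\otimes\xi_a,\sum_k\eta_k\otimes\eta_k\Bigr\rangle\le\nn\xi^2\nn\eta^2 .
\end{equation}
Replacing $\eta$ by the single variable $1$ gives $\sum_a(\E\xi_a)^2\le\nn\xi^2$, and likewise $\sum_k(\E\eta_k)^2\le\nn\eta^2$.

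Every Gaussian variable $V$ satisfies $\E V^4=3(\E V^2)^2-2(\E V)^4$. Polarizing this identity gives Wick's formula in the form
\begin{align*}
\E(\xi_a\eta_k\xi_b\eta_l)={}&\E(\xi_a\xi_b)\E(\eta_k\eta_l)+\E(\xi_a\eta_k)\E(\xi_b\eta_l)+\E(\xi_a\eta_l)\E(\xi_b\eta_k)\\
&-2\,\E\xi_a\,\E\xi_b\,\E\eta_k\,\E\eta_l .
\end{align*}
The left side of (\ref{tensor}) is the $\ell^2$ norm of this array over $(a,b,k,l)$. The first term has norm $\nn\xi^2\nn\eta^2$. The second and the third each have norm equal to the left side of (\ref{cross}). The last has norm $2\sum_a(\E\xi_a)^2\sum_k(\E\eta_k)^2$. Adding the four bounds proves (\ref{tensor}).
\end{proof}

\subsection{Uniform Bounds and Convergence}

\begin{proposition}\label{step}
Let $U\in\cG_c$, let $I$ be an interval and put $L=c(K|I|)^\alpha$. For $r=1,2,3$ and $n\ge0$,
\[
\bigl|\pi_rS^0_I(U)\bigr|_{L^2}\le CL^r,\qquad
\bigl|\pi_r\bigl(S^{n+1}_I(U)-S^n_I(U)\bigr)\bigr|_{L^2}\le CL^r\,2^{-2n\varepsilon}.
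\]
\end{proposition}

\begin{proof}
The first bound holds because $S^0_I(U)=\exp(U_I)$ and each $U^i_I$ is Gaussian with $|U^i_I|_{L^2}\le L$.

Let $s=t_0<\dots<t_{2^n}=t$ be the points of $D_n(I)$, and let $a_k,b_k\in\R^d$ be the increments of $U$ over the two halves of $[t_k,t_{k+1}]$. We have
\[
\exp(a)\otimes\exp(b)-\exp(a+b)=\tfrac12[a,b]+Q(a,b),
\]
where $[a,b]=a\otimes b-b\otimes a$ and $Q$ is a homogeneous cubic polynomial with values in $(\R^d)^{\otimes3}$. Each monomial of the coordinate $Q^{ijl}$ is a product of an $i$-th, a $j$-th and an $l$-th coordinate of $a$ or $b$. Since real numbers commute, $[a,b]^{ii}=0$ and $Q^{iii}=0$.

Replace the factors $\exp(a_k+b_k)$ of $S^n_I(U)$ by $\exp(a_k)\otimes\exp(b_k)$, one at a time. The change in the $k$-th factor starts at level two. The products to its left and right therefore matter only up to level one, where they equal $1+U_{s,t_k}$ and $1+U_{t_{k+1},t}$. Hence
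\begin{equation}\label{telescope}
\begin{split}
S^{n+1}_I(U)-S^n_I(U)=\sum_k\Bigl(&\tfrac12[a_k,b_k]+Q(a_k,b_k)\\
&+\tfrac12U_{s,t_k}\otimes[a_k,b_k]+\tfrac12[a_k,b_k]\otimes U_{t_{k+1},t}\Bigr).
\end{split}
\end{equation}
By Lemma \ref{decay}, each of the families $(a^i_k)_k$ and $(b^i_k)_k$ has $\nn{\,\cdot\,}\le L2^{-n\varepsilon}$. We estimate the four sums in (\ref{telescope}) coordinate by coordinate.

\emph{The first sum} consists of expressions $\sum_ka^j_kb^l_k$ with $j\ne l$. By Lemma \ref{products}(i), their $L^2$ norm is at most $L^22^{-2n\varepsilon}$.

\emph{The second sum} involves only triples $i,j,l$ that are not all equal. Some index then occurs exactly once. Lemma \ref{products}(ii), with the corresponding factor as $\zeta$, bounds the sum over $k$ of each monomial by $\sqrt5L^32^{-3n\varepsilon}$.

\emph{The third sum} consists of expressions $\sum_kU^i_{s,t_k}a^j_kb^l_k$ with $j\ne l$. At least one of $j,l$ differs from $i$. We may therefore name the families $(a^j_k)_k$ and $(b^l_k)_k$ as $\eta$ and $\zeta$, in an order that makes $\zeta$ independent of $(U^i,\eta)$. The binary expansion of $k$ splits $[s,t_k]$ into non-overlapping intervals $J_m(k)\in D_m(I)$, at most one for each $m=1,\dots,n$. Thus
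\[
\sum_kU^i_{s,t_k}\eta_k\zeta_k=\sum_{m=1}^n\sum_kU^i_{J_m(k)}\eta_k\zeta_k ,
\]
where the inner sum runs over those $k$ for which $J_m(k)$ is present. Apply Lemma \ref{products}(ii) to it with $\xi=(U^i_J)_{J\in D_m(I)}$. As $\nn\xi\le L2^{-m\varepsilon}$, the total $L^2$ norm is at most
\[
\sqrt5\,L^3\,2^{-2n\varepsilon}\sum_{m\ge1}2^{-m\varepsilon}=CL^3\,2^{-2n\varepsilon}.
\]

\emph{The fourth sum} is treated like the third, splitting $[t_{k+1},t]$ by the binary expansion of $2^n-1-k$.
\end{proof}

We now define the lift as a function of the path. Suppose that $x\in C([0,1],\R^d)$ and that $\lim_nS^n_I(x)$ exists for every dyadic interval $I$. If $I',I''$ are the halves of $I$, then $S^{n+1}_I=S^n_{I'}\otimes S^n_{I''}$. So the limits are the increments of a unique $G$-valued function on the dyadic rationals that starts at $1$. If this function is uniformly continuous, call $x$ \emph{liftable} and let $\Phi(x)$ be its continuous extension to $[0,1]$. For all other $x$ put $\Phi(x)\equiv1$. Only countably many limits and suprema are involved, so $\Phi$ is Borel measurable.

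For liftable $x$ and dyadic $t$ we have $\Phi(x)_t=\lim_nS_3(x^{D_n})_t$. The Young lift and the natural lift are limits of the same polygonal lifts. Since the next theorem shows that $X^A$ is a.s.\ liftable, it follows that
\begin{equation}\label{ident}
\Phi(h)=S_3(h)\quad\text{for }h\in\cH,\qquad\Phi(X^A)=\bX^A\quad\text{a.s.}
\end{equation}

\begin{theorem}\label{uniform}
Every $U\in\cG_c$ is a.s.\ liftable. For dyadic $I$, $n\ge0$, $r=1,2,3$, $0<\gamma<\alpha$ and $q\in[1,\infty)$, its lift $\bU=\Phi(U)$ satisfies
\begin{align}
\bigl|\pi_r\bigl(\bU_I-S^n_I(U)\bigr)\bigr|_{L^2}&\le C\,(cK^\alpha)^r\,2^{-2n\varepsilon},\label{rate}\\
\bigl|\,\|\bU\|_{\hol\gamma}\bigr|_{L^q}&\le C_\gamma\,cK^\alpha\sqrt q .\label{moments}
\end{align}
\end{theorem}

\begin{proof}
The bounds of Proposition \ref{step} are summable in $n$. So $S^n_I(U)$ converges a.s.\ and in $L^2$ to some $\bU_I$, the bound (\ref{rate}) holds, and $|\pi_rS^n_I(U)|_{L^2}\le CL^r$ for all $n$. Hypercontractivity and Fatou's lemma give $|\pi_r\bU_I|_{L^q}\le C(L\sqrt q)^r$ for $q\ge2$. Hence
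\[
\bigl|\,\|\bU_I\|\,\bigr|_{L^q}\le C\,cK^\alpha\sqrt q\,|I|^\alpha ,
\]
and Kolmogorov's criterion, Lemma \ref{kolm}(i), gives the remaining claims.
\end{proof}

\begin{theorem}[Dominated convergence]\label{DCT}
Let $U$ and $U^{(1)},U^{(2)},\dots$ belong to the same class $\cG_c$, and suppose that $U^{(m)}_t\to U_t$ in probability for each $t$. Then for $0<\gamma<\alpha$ and $q\in[1,\infty)$,
\[
d_{\hol\gamma}\bigl(\Phi(U^{(m)}),\Phi(U)\bigr)\to0\quad\text{in }L^q .
\]
\end{theorem}

\begin{proof}
Fix a dyadic interval $I$. For each $n$, $S^n_I(x)$ is a polynomial in finitely many values of $x$, so $S^n_I(U^{(m)})\to S^n_I(U)$ in probability as $m\to\infty$. The bound (\ref{rate}) is uniform in $m$, so also $\Phi(U^{(m)})_I\to\Phi(U)_I$ in probability. By (\ref{moments}), the H\"older norms of any exponent $\beta\in(\gamma,\alpha)$ are bounded in every $L^q$. Interpolation, Lemma \ref{kolm}(ii), finishes the proof.
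\end{proof}

The convergence theorem of Friz and Victoir is a special case.

\begin{theorem}\label{KL}
Assume (\ref{rho}) with $\rho\in[1,2)$ and any control $\omega$. Let $A_n=\{1,\dots,n\}$, $p>2\rho$ and $q\in[1,\infty)$. Then, as $n\to\infty$,
\[
d_{\pvar}(\bX^{A_n},\bX)\to0\quad\text{and}\quad\|\bX^{A_n^c}\|_{\pvar}\to0\qquad\text{in }L^q.
\]
If $\omega$ is H\"older dominated, then also
\[
d_{\hol{1/p}}(\bX^{A_n},\bX)\to0\quad\text{and}\quad\|\bX^{A_n^c}\|_{\hol{1/p}}\to0\qquad\text{in }L^q.
\]
\end{theorem}

\begin{proof}
The processes $X^{A_n}$, $X^{A_n^c}$, $X$ and $0$ lie in $\cG_1$. For each $t$ we have $X^{A_n}_t\to X_t$ and $X^{A_n^c}_t\to0$ in $L^2$. Theorem \ref{DCT} with $\gamma=1/p$, together with (\ref{ident}), gives the H\"older statements. The $p$-variation statements follow from $d_{\pvar}\le d_{\hol{1/p}}$ and the time change.
\end{proof}

\begin{remark}
The uniform Gaussian tail bound in \cite[Theorem 8]{FV2} also follows. Expanding the exponential and using (\ref{moments}) gives $\sup_A\E\exp(\kappa\|\bX^A\|_{\pvar}^2)<\infty$ for some $\kappa>0$, and the same for $\|\bX^A\|_{\hol{1/p}}$ in the H\"older dominated case.

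If the sums in (\ref{rho}) are merely bounded, a control exists for each exponent $\rho'>\rho$ \cite{FV3}. Taking $\rho'$ close to $\rho$, the $p$-variation statements of Theorems \ref{KL} and \ref{support} remain true for every $p>2\rho$.
\end{remark}

\begin{remark}
As in \cite{FV2}, the bases are chosen component by component. This is necessary. For planar Brownian motion, identify $\R^2$ with $\mathbb C$ and take the basis paths with derivatives $e^{2\pi\mathrm ikt}$ and $\mathrm ie^{2\pi\mathrm ikt}$, $k\in\mathbb Z$. For $k\ne0$ each encloses signed area $1/(4\pi k)$. The expected area of the partial sum over $-n\le k\le2n$ thus tends to $(\ln2)/(2\pi)$, whereas L\'evy's area has mean zero.
\end{remark}

\section{The Support of the Law of $\bX$}

\begin{theorem}\label{support}
Assume (\ref{rho}) with $\rho\in[1,2)$ and any control $\omega$, and let $p>2\rho$. The support of the law of $\bX$ in $C_0^{0,\pvar}$ is the $d_{\pvar}$-closure of $S_3(\cH)$. If $\omega$ is H\"older dominated, the support in $C_0^{0,\hol{1/p}}$ is the $d_{\hol{1/p}}$-closure of $S_3(\cH)$.
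\end{theorem}

\begin{proof}
After the time change we may assume H\"older domination. Let $d_*$ denote either of the two metrics.

The paths of $X^{A_n}$ lie in $\cH$, so $\bX^{A_n}\in S_3(\cH)$ a.s. By Theorem \ref{KL}, $\bX$ lies a.s.\ in the closure of $S_3(\cH)$. This closure therefore contains the support.

Conversely, let $h\in\cH$ and write $h^i=\sum_kz^i_kh^{i,k}$. Define $U^{(n)}$ by
\[
U^{(n),i}=\sum_{k\le n}\Bigl(z^i_k+\frac1nZ^i_k\Bigr)h^{i,k}+X^{A_n^c,i}.
\]
The finite vectors $(z^i_k+Z^i_k/n)_{i,\,k\le n}$ and $(Z^i_k)_{i,\,k\le n}$ both have everywhere positive densities, and both are independent of $X^{A_n^c}$. Hence the laws of $U^{(n)}$ and $X$ are equivalent.

For $\ell$ as in (\ref{dom}) and fixed $i$, put $\ell_k=\ell(h^{i,k})$. By Cauchy--Schwarz,
\[
\E\bigl(\ell(U^{(n),i})^2\bigr)=\Bigl(\sum_{k\le n}z^i_k\ell_k\Bigr)^2+\frac1{n^2}\sum_{k\le n}\ell_k^2+\sum_{k>n}\ell_k^2\le(1+|h|_{\cH}^2)\sum_k\ell_k^2 ,
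\]
and likewise $\ell(h^i)^2\le|h|_{\cH}^2\sum_k\ell_k^2$. So all $U^{(n)}$, and the deterministic process $h$, belong to $\cG_c$ with $c^2=1+|h|_{\cH}^2$. Moreover $U^{(n)}_t\to h_t$ in $L^2$ for each $t$. Theorem \ref{DCT} and (\ref{ident}) show that $d_*(\Phi(U^{(n)}),S_3(h))\to0$ in probability.

Fix $\delta>0$. The set
\[
B=\bigl\{x\in C([0,1],\R^d):d_*\bigl(\Phi(x),S_3(h)\bigr)<\delta\bigr\}
\]
is Borel, since the supremum defining $d_*$ can be restricted to dyadic times. We have $\mathbb P(U^{(n)}\in B)>0$ for large $n$, and so $\mathbb P(X\in B)>0$ by equivalence of the laws. As $\bX=\Phi(X)$ a.s., every ball around $S_3(h)$ contains $\bX$ with positive probability. Thus $S_3(h)$ belongs to the support. The support is closed, so it contains the closure of $S_3(\cH)$.
\end{proof}

\section{Appendix}

For completeness we prove the standard Kolmogorov and interpolation statements used above; compare \cite[Appendix A]{book}. All processes here are $G$-valued and start at $1$.

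\begin{lemma}\label{kolm}
Let $0<\gamma<\beta\le1$.
\begin{itemize}
\item[(i)] Let $\bY$ be indexed by the dyadic rationals of $[0,1]$, with $|\,\|\bY_I\|\,|_{L^q}\le M\sqrt q\,|I|^\beta$ for all dyadic intervals $I$ and all $q\ge2$. Then $\bY$ is a.s.\ uniformly continuous, and its extension satisfies $|\,\|\bY\|_{\hol\gamma}|_{L^q}\le C_{\beta,\gamma}M\sqrt q$ for all $q\ge1$.
\item[(ii)] Let $\bY$ and $\bY^{(m)}$, $m\ge1$, be continuous processes whose $\beta$-H\"older norms are bounded in $L^q$, uniformly in $m$, for each $q<\infty$. If $\bY^{(m)}_I\to\bY_I$ in probability for each dyadic interval $I$, then $d_{\hol\gamma}(\bY^{(m)},\bY)\to0$ in $L^q$ for each $q<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) An interval $[s,t]$ with dyadic endpoints is a finite union of non-overlapping dyadic intervals, at most two of each length. None is longer than $t-s$, so subadditivity gives
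\[
\frac{\|\bY_{s,t}\|}{(t-s)^\gamma}\le2\sum_{n\ge0}2^{n\gamma}\max_{I\in D_n}\|\bY_I\| .
\]
The maximum has $L^q$ norm at most $2^{n/q}M\sqrt q\,2^{-n\beta}$. For $q\ge2/(\beta-\gamma)$ the right side thus has $L^q$ norm at most $2M\sqrt q\sum_n2^{-n(\beta-\gamma)/2}$. Smaller $q$ are covered by monotonicity of the $L^q$ norms.

(ii) Put
\[
f_m(s,t)=\|(\bY^{(m)}_{s,t})^{-1}\otimes\bY_{s,t}\|,\qquad
\Lambda_m=\|\bY^{(m)}\|_{\hol\beta}+\|\bY\|_{\hol\beta}.
\]
Taking finite products shows that $f_m(s,t)\to0$ in probability for dyadic $s\le t$. The group operations and the norm are uniformly continuous on bounded sets. So on the event $\{\Lambda_m\le\lambda\}$ the function $f_m$ has a modulus of continuity that depends only on $\lambda$. The probability of this event tends to $1$ as $\lambda\to\infty$, uniformly in $m$. Comparing with a fine finite dyadic grid, we conclude that $\sup f_m\to0$ in probability.

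Since $f_m(s,t)\le\Lambda_m(t-s)^\beta$,
\[
d_{\hol\gamma}(\bY^{(m)},\bY)\le(\sup f_m)^{1-\gamma/\beta}\,\Lambda_m^{\gamma/\beta}\to0\quad\text{in probability.}
\]
The left side is at most $\Lambda_m$, which is bounded in every $L^q$. Hence the convergence holds in every $L^q$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AKS}
S.~Aida, S.~Kusuoka, and D.~Stroock.
On the support of Wiener functionals.
In \emph{Asymptotic problems in probability theory: Wiener functionals and asymptotics}, Pitman Res. Notes Math. Ser. 284, pages 3--34. Longman, 1993.

\bibitem{BGN}
C.~Bellingeri, P.~Gassiat, and H.~Nouaille.
Approximate transitivity of Young translation on rough paths.
arXiv:2605.30869, 2026.

\bibitem{CQ}
L.~Coutin and Z.~Qian.
Stochastic analysis, rough path analysis and fractional Brownian motions.
\emph{Probab. Theory Related Fields}, 122(1):108--140, 2002.

\bibitem{FV1}
P.~Friz and N.~Victoir.
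Differential equations driven by Gaussian signals I.
arXiv:0707.0313, 2007 (numbering refers to this version).
See also \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 46(2):369--413, 2010.

\bibitem{FV2}
P.~Friz and N.~Victoir.
Differential equations driven by Gaussian signals II.
arXiv:0711.0668, 2007.

\bibitem{book}
P.~Friz and N.~Victoir.
\emph{Multidimensional Stochastic Processes as Rough Paths}.
Cambridge University Press, 2010.

\bibitem{FV3}
P.~Friz and N.~Victoir.
A note on higher dimensional $p$-variation.
\emph{Electron. J. Probab.}, 16:1880--1899, 2011.

\bibitem{GK}
P.~Gassiat and T.~Klose.
Gaussian rough paths lifts via complementary Young regularity.
arXiv:2311.04312, 2023.

\bibitem{Janson}
S.~Janson.
\emph{Gaussian Hilbert Spaces}.
Cambridge University Press, 1997.

\bibitem{MS}
A.~Millet and M.~Sanz-Sol\'e.
A simple proof of the support theorem for diffusion processes.
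\emph{S\'eminaire de Probabilit\'es}, 28:36--48, 1994.

\end{thebibliography}

\end{document}
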